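\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\title{Stratified Mukai flops and spherical twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \C {\mathbb C}
\newcommand \Z {\mathbb Z}
\newcommand \Gm {\mathbb G_m}
\renewcommand \P {\mathbb P}
\renewcommand \O {\mathcal O}
\newcommand \B {\mathcal B}
\newcommand \cC {\mathcal C}
\newcommand \D {\mathcal D}
\newcommand \E {\mathcal E}
\newcommand \F {\mathcal F}
\newcommand \G {\mathcal G}
\newcommand \M {\mathcal M}
\newcommand \V {\mathcal V}
\newcommand \W {\mathcal W}
\newcommand \XX {\mathfrak X}
\newcommand \ZZ {\mathfrak Z}
\newcommand \NN {\mathfrak N}
\newcommand \uu {\mathfrak u}
\newcommand \tM {\tilde M}
\newcommand \KN {K\!N}
\newcommand \CKL {C\!K\!L}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \RHom {RHom}
\DeclareMathOperator \End {End}
\DeclareMathOperator \Sym {Sym}
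\DeclareMathOperator \Spec {Spec}
\DeclareMathOperator \Perf {Perf}
\DeclareMathOperator \Ind {Ind}
\DeclareMathOperator \Map {Map}
\DeclareMathOperator \Gr {Gr}
\DeclareMathOperator \rank {rank}
\DeclareMathOperator \cone {cone}
\DeclareMathOperator \id {id}
\DeclareMathOperator \im {im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAA}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The flop-flop autoequivalence of a Mukai flop is a $\P$-twist. Addington, Donovan, and Meachan, who proved this, asked for an analogue for Markman's stratified Mukai flops. We show that for these the flop-flop autoequivalence is the twist of a spherical functor glued from Hecke correspondences, one for each stratum, and we expand it as an iterated cone governed by the cohomology of the groups $GL_j$. No global hypothesis on the flop is needed, and stratified Atiyah flops are treated at the same time.
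\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth variety containing a $\P^n$-bundle $\P V \to Z$ whose normal bundle is the relative cotangent bundle, and let $X'$ be its Mukai flop. The work of Kawamata \cite{kawamata} and Namikawa \cite{namikawa} gives sequences of equivalences $\KN_i\colon D^b(X) \to D^b(X')$ and $\KN'_i\colon D^b(X') \to D^b(X)$. Addington, Donovan, and Meachan \cite[Thm.~B$'$]{adm} proved that
\[ \KN'_{-m} \circ \KN_{n+m+1} \]
is the $\P$-twist, in the sense of \cite{ht,nick}, of the functor $D^b(Z) \to D^b(X)$ with kernel $\O_{\P V}(m)$, provided that $Z$ is projective with no odd Hochschild cohomology. They also proved a parallel statement about standard flops and spherical twists.

Anno and Logvinenko \cite{al_p} removed the hypothesis on Hochschild cohomology, and Barbacovi \cite{barbacovi} found a spherical functor for any flop whose equivalences are given by pull-push along a roof. The statement about standard flops holds for Grassmannian flops too, by Donovan and Segal \cite{ds} in the local model and by Jiang and Zong \cite{jz} over any base.

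The Grassmannian analogues of Mukai flops are the stratified Mukai flops of Markman \cite{markman}, which occur between moduli spaces of sheaves on K3 surfaces. The introduction of \cite{adm} poses the problem of finding a spherical or $\P$-like functor for them, and of relating its twist to the equivalences of Cautis, Kamnitzer, and Licata \cite{ckl,cautis}. This paper solves that problem.

\subsection*{Cotangent bundles of Grassmannians}
Fix $n \ge 2$ and $k \ge 1$, and let $W$ be a vector space of dimension $n+2k-1$. Let $\Gr(W,k)$ and $\Gr(k,W)$ be the Grassmannians of $k$-dimensional quotients and subspaces. The basic stratified Mukai flop is
\[ X = T^*\Gr(W,k) \dashrightarrow X' = T^*\Gr(k,W). \]
On either side, let $\O(1)$ be the determinant of the tautological bundle of rank $k$. Composing the equivalence of \cite{ckl} with powers of $\O(1)$ gives equivalences $\CKL_i\colon D^b(X) \to D^b(X')$, numbered so that $\CKL_{n+m}$ fixes $\O(m), \dotsc, \O(m+n)$. The same construction in the other direction gives $\CKL'_i = \CKL_{n-i}^{-1}$. For $k=1$ these are $\KN_i$ and $\KN'_i$.

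For $1 \le j \le k$, let $X_j = T^*\Gr(W,k-j)$. The \emph{Hecke correspondence} $X_j \xleftarrow{q} E_j \xrightarrow{p} X$ parametrizes quotients $W \to Q \to Q_0$ of ranks $k$ and $k-j$ together with a map $Q_0 \to \ker(W \to Q)$. Fix $m \in \Z$ and define the \emph{Hecke functor}
\[ F_j := p_*\big( (\det \ker(Q \to Q_0))^{m-j+1} \otimes q^*(-) \big)\colon D^b(X_j) \to D^b(X). \]
Regard $H^*(BGL_j) = \C[c_1, \dotsc, c_j]$, $\deg c_i = 2i$, as a dg algebra with zero differential.

\begin{thmA}
There is a category with a semi-orthogonal decomposition
\[ \cC = \langle \cC_k, \dotsc, \cC_1 \rangle, \qquad \cC_j = D^b(X_j) \otimes \Perf H^*(BGL_j), \]
and a spherical functor $S\colon \cC \to D^b(X)$ which agrees with $F_j$ on the free modules in $\cC_j$, and whose twist is $\CKL'_{-m} \circ \CKL_{n+m+1}$.
\end{thmA}

\noindent For $k=1$ the source is $\Perf \C[c_1]$, as in Segal's description of a $\P$-twist as a spherical twist \cite{segal}.

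\subsection*{Stratified flops in general}
By a \emph{stratified Mukai flop} we mean a flop $X \to Y \leftarrow X'$ which, \'etale locally on $Y$, is the product of a basic one with a smooth variety. \emph{Stratified Atiyah flops} are modeled in the same way on the usual one-parameter deformation of $T^*\Gr(W,k)$. The fibers of $X \to Y$ are Grassmannians $\Gr(\C^{n+2j-1},j)$, and the largest $j$ that occurs is the \emph{depth}. The flops of \cite{adm} with $n \ge 2$ are examples of depth one, and every symplectic contraction whose strata are Grassmannian bundles as in \cite{markman} gives an example; see Proposition \ref{examples}.

We will see that the closure of the $j$th stratum of $Y$ has a natural resolution $X_j$, with a Brauer class $\alpha_j$ depending on $m$ and a Hecke functor $F_j\colon D^b(X_j,\alpha_j) \to D^b(X)$. The gerbe over $X_j$ that defines $\alpha_j$ has a natural derived thickening. This gives a category $\cC_j$, generated by the image of a push-forward functor $\Phi_j\colon D^b(X_j,\alpha_j) \to \cC_j$. Put
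\[ G_j = GL_j \text{ in the Mukai case}, \qquad G_j = SL_j \text{ in the Atiyah case.} \]
Locally on $Y$ we have $\cC_j = D^b(X_j) \otimes \Perf H^*(BG_j)$, and $\Phi_j$ is the free module functor.

\begin{thmAA}
Let $X \dashrightarrow X'$ be any stratified Mukai or Atiyah flop, of depth $k$. The local equivalences of \cite{ckl,cautis} glue to equivalences $\CKL_i$ and $\CKL'_i$. For each $m \in \Z$ there is a spherical functor
\[ S\colon \cC = \langle \cC_k, \dotsc, \cC_1 \rangle \to D^b(X), \qquad S \circ \Phi_j = F_j, \]
given on $\cC_j$ by pull-push along the derived Hecke correspondence, whose twist is
\[ T = \CKL'_{-m} \circ \CKL_{n+m+1}. \]
\end{thmAA}

\noindent We do not assume that $X$ is projective or symplectic, or that it carries a tautological bundle. Since every autoequivalence is the twist of some spherical functor \cite{segal}, the content of the theorem lies in the description of $\cC$ and $S$. This description leads to a formula in which only ordinary spaces appear. Let $R_j$ be the right adjoint of $F_j$.

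\begin{thmB}
The kernel of $T$ has a finite filtration whose quotients are $\id_X$ and
\[ F_j\big( \Lambda_j^d \otimes R_j(-) \big)[j^2-d], \qquad 1 \le j \le k, \quad 0 \le d \le \dim G_j, \]
where $\Lambda_j^d$ is a vector bundle on $X_j$ of rank $\dim H^d(G_j,\C)$.
\end{thmB}

\noindent In depth one, $SL_1$ gives the single cone that defines a spherical twist, and $GL_1$ gives a double cone, as in a $\P$-twist. In greater depth these familiar twists are not enough:

\begin{thmC}
If $\Gamma = \Gr(\C^{n+2j-1},j)$ is a fiber of $X \to Y$, then
\[ T\big(\O_\Gamma(m-j+1)\big) \cong \O_\Gamma(m-j+1)[-2\dim \Gamma]. \]
Hence if the depth is at least $2$, then $T$ is not the twist of a spherical functor $D^b(Z) \to D^b(X)$ whose cotwist is a shifted line bundle, nor of a $\P$-functor in the sense of \cite{nick} whose autoequivalence $H$ is a shifted line bundle, for any variety $Z$.
\end{thmC}

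\subsection*{Methods and earlier work}
In \S\ref{review} we show that every stratified flop is a variation of GIT quotient on a canonical stack. In \S\ref{windows} we decompose window subcategories of that stack using Hall products. We construct $S$ in \S\ref{spherical}, prove Theorems B and C in \S\ref{hecke}, and match the window equivalences with the known ones in \S\ref{comparison}. This last step rests on a theorem of Tseu \cite{tseu}.

Our windows are the magic windows of Halpern-Leistner and Sam \cite{hls}; global versions on quasi-smooth stacks are due to Halpern-Leistner \cite{dhl} and are developed in \cite{pt}. The method of decomposing them by Hall products is due to P\u adurariu \cite{padurariu} and Toda \cite{toda}. That window shifts yield spherical functors goes back to Halpern-Leistner and Shipman \cite{dhl_shipman}, and was developed for quasi-symmetric representations by \v Spenko and Van den Bergh \cite{svdb}. We prove the cases that we need directly. For the basic flop, Theorem B is a geometric counterpart of the categorified ribbon element of Beliakova and Habiro \cite{bh}, which Hogancamp, Rose, and Wedrich \cite{hrw} identified with the square of the Rickard complex. Our proof uses no $\mathfrak{sl}_2$-action.

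\subsection*{Conventions}
Spaces are separated algebraic spaces of finite type over $\C$. Categories are stable $\infty$-categories and functors are derived. In a semi-orthogonal decomposition there are no maps from right to left. Adjoints are written $F^L$ and $F^R$. A functor $S$ with both adjoints is \emph{spherical} if its twist $\cone(SS^R \to \id)$ and cotwist $\cone(\id \to S^RS)$ are equivalences \cite{al_s}.

Our categories form sheaves on the \'etale site of $Y$, and our functors are $Y$-linear and commute with \'etale base change. Thus equivalences and semi-orthogonal decompositions can be checked locally on $Y$; the decomposition of an object is unique, so it descends. We identify $Y$-linear functors with kernels on derived fiber products over $Y$, as in \cite{bfn}.

\section{Stratified flops and their stacks} \label{review}

\subsection*{The local model}
Let $V$ and $W$ have dimensions $k \ge 0$ and $N = n+2k-1$, and let $G = GL(V)$. Let $Z$ be a smooth affine variety with a function $t$. In the \emph{Mukai case} $t=0$, and in the \emph{Atiyah case} $dt$ vanishes nowhere. Put
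\[ \tM = Z \times \Hom(V,W) \times \Hom(W,V), \qquad M = \{ (z,a,b) : ba = t \cdot 1_V \}. \]
Let $\XX = [M/G]$ and $Y = M/\!\!/G$; the map $x = ab$ embeds $Y$ in $Z \times \End W$. Let $X \subset \XX$ be the locus where $b$ is surjective, and $X'$ the locus where $a$ is injective. These are the semistable loci for $\O(1) = \det V$ and its inverse. They are smooth and projective over $Y$, and they meet in $Y^\circ = \{\rank x = k\}$, which contains the locus $t \ne 0$.

Over a point where $t=0$ and $\rank x = k-j$, the fiber of $X$ is $\Gr(\ker x/\im x, j)$, of dimension $j(n+j-1)$. The locus in $M$ where $t = 0$ and $\rank a = k-j$ has relative dimension $2kN - k^2 - j(n+j-1)$ over $\{t=0\}$, and the same holds for $b$. So $M$ is a complete intersection, and the complement of the smooth open set lying over $Y^\circ$ has codimension at least $n \ge 2$. In particular $M$ is normal.

\begin{defn}
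A map $\pi\colon X \to Y$ is a \emph{stratified Mukai} (resp.\ \emph{Atiyah}) \emph{contraction} if $Y$ is covered by \emph{charts}. A chart is an affine scheme $U$, \'etale over $Y$, together with an \'etale map to the base of a Mukai (resp.\ Atiyah) local model, such that $\pi$ and the model have isomorphic pull-backs to $U$. The \emph{rank} of the chart is $\dim V$, and it is \emph{centered} at $y \in U$ if $t$ and $x$ vanish at $y$.
\end{defn}

In a chart we use the letters $M$, $\XX$, $X$, $X'$ for the base changes to $U$. We can extend $U$ to an affine scheme \'etale over $\tM/\!\!/G$, and we write $\tM$ for the corresponding base change, which is smooth and affine.

\begin{lem} \label{slice}
Let $y$ be a point of a chart of rank $k$ at which $t=0$ and $\rank x = r$. Then a neighborhood of $y$ carries a chart of rank $k-r$, centered at $y$, with the same stack $\XX$. Its tautological bundle $V'$ satisfies $V = \O^r \oplus V'$, and its ambient stack is cut out transversally in $[\tM/G]$ by a section of $\O^{r^2} \oplus V'^{\oplus r} \oplus V'^{*\oplus r}$.
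\end{lem}
\begin{proof}
Choose $e\colon \C^r \to W$ and $f\colon W \to \C^r$ with $fxe$ invertible near $y$. There we have $V = \im(be) \oplus \ker(fa) =: \O^r \oplus V'$. Write $a = (a_r,a')$ and $b = (b_r,b')$ accordingly, so that $b_re = 1$, $b'e = 0$, $fa' = 0$, and $fa_r$ is invertible. The equation $b_ra_r = t$ cuts out transversally a variety $Z'$ of triples $(z,a_r,b_r)$, smooth over $Z$. On $Z'$ the matrix
\[ \begin{pmatrix} b_r \\ f \end{pmatrix} \begin{pmatrix} e & a_r \end{pmatrix} = \begin{pmatrix} 1 & t \\ fe & fa_r \end{pmatrix} \]
is invertible near $t=0$, so $W = \im e \oplus \im a_r \oplus W'$ with $W' = \ker b_r \cap \ker f$. The equations $b_ra' = 0$ and $b'a_r = 0$ are therefore transverse, and they say that $a' \in \Hom(V',W')$ and $b' \in \Hom(W',V')$. The remaining equation is $b'a' = t$. Shrink $Z'$ to trivialize $W'$.
\end{proof}

\subsection*{The stack}

\begin{prop} \label{stack}
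Let $\pi\colon X \to Y$ be a stratified Mukai or Atiyah contraction. The stacks in the charts glue to a stack $\XX \to Y$, containing $X$ and a second space $X'$ as open substacks. For two charts centered at the same point, the gluing identifies the two bundles $V$ over a neighborhood of that point.
\end{prop}
\noindent We call $X \dashrightarrow X'$ the \emph{stratified flop}.
\begin{proof}
Take two charts on the same $U$, with stacks $\XX^{(1)}$ and $\XX^{(2)}$. Both contain the open set $U^\circ$ over which $\pi$ is an isomorphism. A map $\XX^{(1)} \to \XX^{(2)}$ over $U$ is given by a vector bundle with two maps $a,b$ satisfying certain equations. By normality, such data are determined up to unique isomorphism by their restriction to $U^\circ$. So the identity of $U^\circ$ has at most one extension, and it has one as soon as $V^{(2)}|_{U^\circ}$ extends to a vector bundle on $\XX^{(1)}$. Uniqueness will then give inverses and the cocycle condition.

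The question is local, so by Lemma \ref{slice} we may assume that both charts are centered at $y$. They have the same rank $k$, which is determined by the dimension of the reduced fiber $\Gamma = \Gr(W,k)$. Since $N \ne 2k$, all automorphisms of $\Gamma$ are linear, so $V^{(1)}$ and $V^{(2)}$ both restrict to the quotient bundle $Q$ on $\Gamma$. The conormal bundle of $\Gamma$ in $X$ is built from $T_\Gamma$ and a trivial bundle. Moreover
\begin{equation} \label{bott_vanishing}
H^1(\Gamma, Q^* \otimes Q \otimes \Sym^i T_\Gamma) = 0 \qquad \text{for all } i \ge 0.
\end{equation}
Indeed, each irreducible summand has weights $\ge -1$ on $Q$ and $\le 0$ on the tautological sub-bundle, so in Bott's theorem it is either dominant or acyclic. Hence $V^{(1)} \cong V^{(2)}$ on the formal neighborhood of $\Gamma$. By the theorem on formal functions the same holds on $X$ over a neighborhood of $y$, and so $V^{(1)}$ is the required extension. Finally $X$ and $X'$ are preserved because they are the semistable loci for $\det V^{\pm 1}$.
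\end{proof}

\subsection*{Examples}
The next result is needed only to show the scope of the definition.

\begin{prop} \label{examples}
Let $X$ be a smooth variety.
\begin{enumerate}
\item If $P \subset X$ is a closed $\P^n$-bundle over a smooth base, with normal bundle $\Omega^1_{\P^n}$ (resp.\ $\O(-1)^{n+1}$) on each fiber, then its fibers are contracted by a stratified Mukai (resp.\ Atiyah) contraction of depth one.
\item Let $X$ be holomorphic symplectic and $\pi\colon X \to Y$ proper and birational, with $Y$ normal. Suppose that $Y$ has a stratification by smooth subspaces, such that the reduced preimage of each stratum is a $\Gr(\C^{n+2j-1},j)$-bundle over it, of codimension $j(n+j-1)$ in $X$, for some $j$. Then $\pi$ is a stratified Mukai contraction.
\end{enumerate}
\end{prop}
\begin{proof}
(1) This is the argument of \cite{kawamata,namikawa}. Let $\mathcal N$ be the normal bundle. Over a small affine \'etale open of the base, $H^1(T_P \otimes \Sym^i \mathcal N^*) = 0$ for $i \ge 1$ and $H^1(\mathcal N \otimes \Sym^i \mathcal N^*) = 0$ for $i \ge 2$. So there the formal neighborhood of $P$ is that of the local model. This gives a formal contraction, which is algebraic by \cite[Thm.~3.1]{artin2}.

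(2) Let $\Gamma$ be a fiber of one of the bundles $P$. It has no holomorphic $1$- or $2$-forms, so $T_P|_\Gamma \subset T_\Gamma^\perp$, with equality by the assumption on codimension. Thus $\Gamma$ is isotropic and $T_\Gamma^\perp/T_\Gamma$ is trivial, say of rank $2r$. Consider symplectic isomorphisms between the formal neighborhoods of $\Gamma$ in $X$ and in $T^*\Gamma \times \C^{2r}$ that are the identity on $\Gamma$ and on $T_\Gamma^\perp/T_\Gamma$. They exist over affine opens of $\Gamma$, by Moser's argument. They form a torsor under a pro-unipotent sheaf of Hamiltonian automorphisms, whose graded pieces are built from the bundles $\Sym^i T_\Gamma$. These have no $H^1$, so the torsor has a global section.

In both cases the formal neighborhood of each fiber is that of a local model. By the theorem on formal functions and Grothendieck's existence theorem, $\pi$ agrees with the model over the complete local ring of $Y$. Artin approximation \cite{artin1} gives a chart.
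\end{proof}

\section{Windows via Hall products} \label{windows}

In this section we work in a chart of rank $k$. Let $i\colon \XX \to [\tM/G]$ be the inclusion. For $0 \le j \le k$, put $l = k-j$, choose $V = V_+ \oplus V_0$ with $\dim V_+ = j$, and let $\lambda = \lambda_j$ be the cocharacter with weight $1$ on $V_+$ and $0$ on $V_0$.

Let $I$ be a non-empty interval of integers. A perfect complex on $[\tM/G]$ \emph{has weights in $I$} if $\lambda_1$ acts with weights in $I$ on its restriction to the fixed locus of $\lambda_1$. Define
\[ \D(I) = \{ \E \in D^b(\XX) : i_*\E \text{ has weights in } I \}. \]
Let $V_\chi$ be the irreducible representation with highest weight $\chi$.

\begin{lem} \label{generators}
A perfect complex on $[\tM/G]$ has weights in $I$ if and only if it lies in the thick subcategory generated by the $V_\chi \otimes \O$ with $\chi \in I^k$.
\end{lem}
\begin{proof}
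These bundles have weights in $I$. Conversely, take a complex with weights in $I$. The stabilizer of a point with closed orbit is a standard $GL_j \subset G$, and it acts on the fiber of the top cohomology sheaf with weights in $I^j$. Every irreducible summand of that fiber occurs in some $V_\chi$ with $\chi \in I^k$. As $\tM$ is affine and $G$ is reductive, a finite sum of such $V_\chi \otimes \O$ maps to the complex, surjectively on top cohomology. Take the cone and repeat. Since $\tM$ is smooth we eventually reach a shifted vector bundle, for which the surjection splits.
\end{proof}

\subsection*{Hall products}
The cocharacter $\lambda$ gives $\mathfrak{gl}(V) = \uu^- \oplus \mathfrak l \oplus \uu^+$ with $\uu^+ = \Hom(V_0,V_+)$, parabolic subgroups $P^\pm$, and a Levi subgroup $L = GL_j \times GL_l$. Put
\[ \tM^+ = \{a(V_+) = 0\}, \qquad \tM^- = \{b(W) \subset V_0\}, \qquad \tM^\lambda = \tM^+ \cap \tM^-. \]
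On these loci $ba-t$ takes values in $\mathfrak p^+$, $\mathfrak p^-$, and $\mathfrak l$ respectively. Take the derived zero loci of these three maps and divide by $P^+$, $P^-$, and $L$. We get
\[ \ZZ_j \xleftarrow{\ q^\pm\ } \XX_j^\pm \xrightarrow{\ p^\pm\ } \XX, \]
with $p^\pm$ proper and $q^\pm$ quasi-smooth. For $j=0$ all of these stacks are $\XX$. For $j \ge 1$ the image of $p^+$ misses $X'$ and that of $p^-$ misses $X$. Also, the $\mathfrak{gl}_j$-component of the equation of $\ZZ_j$ is $-t \cdot 1$, so
\begin{equation} \label{product}
\ZZ_j = \NN_j \times \bar\XX_j, \qquad \NN_j = [\Spec \Lambda^\bullet(\mathfrak g_j^*)/GL_j].
\end{equation}
Here $\mathfrak g_j$ is the Lie algebra of $G_j$, the generators $\mathfrak g_j^*$ have degree $-1$, and $\bar\XX_j$ is the Mukai stack of $(V_0,W)$ over $\{t=0\}$. Let $X_j, X'_j \subset \bar\XX_j$ be its two GIT quotients.

We write $i$ also for the inclusion $\ZZ_j \to [\tM^\lambda/L]$. Let $\D_j^c(I) \subset D^b(\ZZ_j)$ consist of the objects $\F$ such that $GL_j$ acts on the cohomology sheaves by $\det^c$ and $i_*\F$ has weights in $I$ with respect to $GL_l$. In particular $\D_0^c(I) = \D(I)$. Let
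\[ \cC_j^c \subset D^b(\NN_j \times X_j), \qquad \cC_j'^{\,c} \subset D^b(\NN_j \times X'_j) \]
be defined by the first condition alone. Write $\F\langle c \rangle = \F \otimes (\det V_+)^c$, and define the Hall products
\[ h_j^{\pm,c}(\F) = p^\pm_* q^{\pm *}\big( \F\langle c \rangle \otimes \det \uu^\pm [-jl] \big). \]

There are also functors in the other direction. An object $\E \in D^b(\XX)$ is an equivariant dg module over the Koszul algebra $\O_{\tM} \otimes \Lambda^\bullet \mathfrak{gl}(V)^*$. Restrict it to $\tM^\lambda$ and keep only the action of $\Lambda^\bullet \mathfrak l^*$. This gives $\E^\lambda \in D^b(\ZZ_j)$ with $i_*\E^\lambda = (i_*\E)|_{\tM^\lambda}$. If $\E \in \D[u,v]$ then $\E^\lambda$ has $\lambda$-weights between $ju$ and $jv$, and $GL_j$ acts on the two extreme parts by $\det^u$ and $\det^v$. So we get the ``bottom'' and ``top'' functors
\[ \beta_j\E = (\E^\lambda)_{ju}\langle -u \rangle, \qquad \tau_j\E = (\E^\lambda)_{jv}\langle -v \rangle \]
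from $\D[u,v]$ to $\D_j^0[u,v]$. Restricting in two stages shows that
\begin{equation} \label{next_beta}
\beta_{j+1}\E = 0 \iff \beta_j\E \in \D_j^0[u+1,v],
\end{equation}
where we set $\beta_{k+1} = 0$. In particular $\beta_j\E = 0$ implies $\beta_{j+1}\E = 0$.

\begin{prop} \label{four_sods}
Let $v-u \ge N$, and put $\delta_j = j(N-2l)$. In each row of the table below, $h_j$ maps $\D_j^0[u,v]$ to $\D[u,v]$ and has the adjoint shown. Its restriction to $\D_j^0(J)$ is fully faithful, and the image is annihilated by the adjoint of $h_{j'}$ for $j'>j$. These images, taken in the order shown, form a semi-orthogonal decomposition of $\D[u,v]$.
\[ \renewcommand\arraystretch{1.3}
\begin{array}{l|l|l|l}
h_j & \text{adjoint} & J & \text{order} \\ \hline
h_j^{+,u} & \text{left, } \beta_j & [u+1,v] & k, \dotsc, 1, 0 \\
h_j^{+,v-N} & \text{right, } \tau_j[-\delta_j] & [u,v-1] & 0, 1, \dotsc, k \\
h_j^{-,v} & \text{left, } \tau_j & [u,v-1] & k, \dotsc, 1, 0 \\
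h_j^{-,u+N} & \text{right, } \beta_j[-\delta_j] & [u+1,v] & 0, 1, \dotsc, k
\end{array} \]
\end{prop}

The proof rests on the following computation on $\Gr(j,V)$, where $V_+$ and $V_0$ become the tautological sub- and quotient bundles.

\begin{claim} \label{bott}
Let $\chi \in [u,v]^l$, and suppose that $V_\mu$ occurs in
\begin{equation} \label{terms}
H^*\big(\Gr(j,V),\ \Lambda^s \uu^+ \otimes \Lambda^r(V_+ \otimes W^*) \otimes (\det V_+)^u \otimes (V_0)_\chi \big).
\end{equation}
Then $\mu \in [u,v]^k$. If $\chi \in [u+1,v]^l$, then at most $j$ entries of $\mu$ equal $u$, and fewer than $j$ unless $r=s=0$.
\end{claim}
\begin{proof}
Put the $l$ coordinates of $V_0$ first, and let $\rho = (k-1,\dotsc,1,0)$. By Bott's theorem $\mu+\rho$ is a permutation of $\nu + \theta + \rho$, where $\theta$ is a weight of $\Lambda^s\uu^+$ and $\nu$ is a weight of the product of the other factors. The last $j$ entries of $\nu$ lie in $[u,u+N]$ and sum to $ju+r$, so $\nu \in [u,v]^k$.

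The vector $\theta+\rho$ lists the scores in a tournament with $k$ players: start from the transitive tournament, and reverse $s$ of the games between the first $l$ players and the last $j$. So its entries lie in $[0,k-1]$, any $w$ of them sum to at least $\binom w2$, and the last $j$ sum to $\binom j2 + s$. The first property gives $\mu \in [u,v]^k$.

If $w$ entries of $\mu$ equal $u$, then $w$ entries of $\nu+\theta+\rho$ sum to $wu + \binom w2$. In those positions $\nu$ must equal $u$, and $\theta+\rho$ must sum to $\binom w2$. When $\chi \in [u+1,v]^l$, the positions are among the last $j$. So $w \le j$, and $w=j$ forces $r=s=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{four_sods}]
We treat the first row, and then deduce the others. Write $h = h_j^{+,u}$, and let
\[ [\tM^\lambda/L] \xleftarrow{\ \bar q\ } [\tM^+/P^+] \xrightarrow{\ \bar p\ } [\tM/G] \]
be the maps of ambient stacks. Let $q^\flat\colon \XX^\flat \to \ZZ_j$ be the base change of $\bar q$. Then $\kappa\colon \XX_j^+ \to \XX^\flat$ is the derived zero locus of a section of $\uu^+$, and $h\F = p^+_* \kappa^! q^{\flat *} \F\langle u \rangle$.

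\emph{Weights.} By the Koszul complex of $\kappa$, the object $i_*h\F$ has a filtration with quotients
\[ \bar p_*(\Lambda^s \uu^+ \otimes \bar q^*\G)[-s], \qquad \G = i_*\F\langle u \rangle, \]
and the trace map of $\kappa$ is the projection to the quotient with $s=0$. By Lemma \ref{generators}, in studying these functors of $\G$ we may take $\G = (\det V_+)^u \otimes (V_0)_\chi$. The map $\bar p$ factors through the zero locus of $a|_{V_+}$ in $\Gr(j,V) \times \tM$. So a second Koszul complex shows that the quotients are built from the representations \eqref{terms}, tensored with $\O$. By Claim \ref{bott}, $h$ maps $\D_j^0[u,v]$ to $\D[u,v]$, and $\beta_{j+1}h$ vanishes on $\D_j^0[u+1,v]$.

\emph{Adjunction.} Let $\E \in \D[u,v]$, and put $\E^\flat = \kappa_* p^{+*}\E$, so that
\[ \RHom(\E,h\F) = \RHom(\E^\flat, q^{\flat *}\F\langle u \rangle). \]
The Koszul algebra of $\XX^\flat$ is $K^\flat = K^\lambda \otimes \Sym(V_+^* \otimes W)$, where $K^\lambda$ is that of $\ZZ_j$. It has $\lambda$-weights $\le 0$, and its part of weight $0$ is $K^\lambda$. The restriction of $\E^\flat$ to $\ZZ_j$ is
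\[ \E^\flat \otimes_{K^\flat} K^\lambda = \E^\lambda \otimes_{\Lambda^\bullet(\uu^-)^*} \C. \]
Since $(\uu^-)^*$ has weight $1$, this has weights $\ge ju$, and its part of weight $ju$ is $\beta_j\E\langle u \rangle$. By the graded Nakayama lemma, $\E^\flat$ has an $L$-equivariant semi-free resolution with generators of weight $\ge ju$, and its quotient by the generators of weight $>ju$ is $\beta_j\E\langle u \rangle \otimes_{K^\lambda} K^\flat$. On the other hand $q^{\flat *}\F\langle u \rangle$ has weights $\le ju$. So the non-equivariant $\RHom$ between them has weights $\le 0$, and its part of weight $0$ is $\RHom_{K^\lambda}(\beta_j\E,\F)$. To take derived $P^+$-invariants we form the Chevalley--Eilenberg complex, tensoring with $\Lambda^\bullet(\uu^+)^*$, and take $L$-invariants. As $(\uu^+)^*$ has weight $-1$, only the part of weight $0$ contributes. Thus restriction to $\ZZ_j$ gives
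\[ \RHom(\E,h\F) \cong \RHom(\beta_j\E,\F). \]

\emph{Full faithfulness.} Let $\F \in \D_j^0[u+1,v]$. After applying $i_*$, the counit $\beta_jh\F \to \F$ becomes the weight $ju$ part of the trace map followed by the evaluation $(\bar p_*\bar q^*\G)|_{\tM^\lambda} \to \G$. By Claim \ref{bott}, only the term $r=s=0$ contributes in that weight. For $\G$ as above this term is $V_{(\chi,u,\dotsc,u)} \otimes \O$, by the Borel--Weil theorem, and evaluation identifies its part of weight $ju$ with $\G$. So the counit is an isomorphism.

\emph{Decomposition.} If $\beta_{j+1}\E = 0$, then $\beta_j\E \in \D_j^0[u+1,v]$ by \eqref{next_beta}, so $\beta_j$ annihilates the cone of the unit $\E \to h\beta_j\E$. Hence
\[ \ker\beta_{j+1} = \big\langle\, h\,\D_j^0[u+1,v],\ \ker\beta_j \,\big\rangle. \]
Since $\ker\beta_{k+1} = \D[u,v]$ and $\ker\beta_1 = \D[u+1,v]$, this proves the first row.

\emph{The other rows.} Let $\mathbb D = R\mathcal Hom(-,i^!\O)$, on $\XX$ and on $\ZZ_j$. It is an anti-equivalence with $i_*\mathbb D\E = (i_*\E)^*$, so it negates weights, and it commutes with $\E \mapsto \E^\lambda$. The dualizing complex of $\bar p$ is $\det\uu^+ \otimes (\det V_+)^{-N}[jl-jN]$, so Grothendieck duality gives
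\[ \mathbb D \circ h_j^{+,c} = h_j^{+,-c-N} \circ \mathbb D\,[-\delta_j]. \]
Thus the second row is dual to the first row for $[-v,-u]$. The transposition $(V,W,a,b) \mapsto (V^*,W^*,b^*,a^*)$ negates weights and exchanges $+$ with $-$, and it turns the first two rows into the last two.
\end{proof}

\subsection*{Window equivalences}

\begin{prop} \label{window_thm}
If $I$ consists of $N$ integers, then the restriction functors
\[ D^b(X) \leftarrow \D(I) \to D^b(X'), \qquad \cC_j^c \leftarrow \D_j^c(I) \to \cC_j'^{\,c} \]
are equivalences.
\end{prop}
\begin{proof}
By transposition it is enough to treat $X'$. First we show that an object $\E \in \D(I)$ that vanishes on $X'$ is zero. If not, choose a point $(z,a,b)$ of its support with $\rank a$ maximal. There is a line $V_+ \subset \ker a$, so $t(z)=0$. Passing to the limit under $\lambda_1$, which does not change $a$, we may assume that the point is fixed. Write $W = \im a \oplus W'$, and consider the $N$-dimensional space of perturbations
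\[ (z,\,a+a',\,b+b'), \qquad a' \in \Hom(V_+,W'), \quad b' \in \Hom(\im a, V_+), \]
pulled back to the chart. On the support of $\E$ we have $a'=0$ by maximality of the rank, and then $b'=0$ because $(b+b')a = 0$. So near our point, the restriction of $i_*\E$ to this space is a non-zero complex whose cohomology has finite length. Its derived fiber is computed by a Koszul complex on $N$ coordinates of weights $\pm1$. In the highest weight only one term of the Koszul complex has cohomology, so no cancellation occurs, and the same holds in the lowest weight. These two weights differ by at least $N$, which is impossible in $I$.

Now let $I'$ be any interval containing $I$. Shrinking $I'$ to $I$ with the first two rows of Proposition \ref{four_sods} gives $\D(I') = \langle \mathcal A, \D(I), \mathcal A' \rangle$, where $\mathcal A$ and $\mathcal A'$ vanish on $X'$. By the previous paragraph, they generate all the objects of $\D(I')$ that vanish on $X'$. So the quotient of $\D(I')$ by these objects is $\D(I)$. The union of the $\D(I')$ is $D^b(\XX)$, whose quotient by these objects is $D^b(X')$. This proves the first statement.

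Proposition \ref{four_sods} and the argument just given apply equally to the product of a local model with $\NN_j$. The extra exterior algebra and $GL_j$-action are carried along by every functor, and are forgotten when computing weights and supports. So by \eqref{product}, the objects of $D^b(\ZZ_j)$ with weights in $I$ map equivalently to $D^b(\NN_j \times X'_j)$. If we forget the exterior algebra, such an object splits into $GL_j$-isotypic summands with weights in $I$, and each summand vanishes if and only if its restriction does. So the conditions on the $GL_j$-action correspond.
\end{proof}

\section{The spherical functor} \label{spherical}

Now let $X \dashrightarrow X'$ be any stratified Mukai or Atiyah flop, with its stack $\XX$. The letter $k$ still denotes the rank of a chart.

In a chart, $\ZZ_j$ and $\XX_j^+$ are the parts of the derived mapping stacks $\Map(B\Gm,\XX)$ and $\Map([\mathbb A^1/\Gm],\XX)$ on which $\Gm$ acts on $V$ with $j$ weights equal to $1$ and the rest $0$; see \cite[\S1]{dhl}. By Lemma \ref{slice} and Proposition \ref{stack} this condition is independent of the chart. So we get global maps
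\[ \ZZ_j \xleftarrow{\ q\ } \XX_j^+ \xrightarrow{\ p\ } \XX. \]
These stacks are empty when $j$ exceeds the depth.

\begin{lem} \label{independence}
For fixed $c,u,v$, the subcategory $\D_j^c[u-k,v+k]$, defined using a chart of rank $k$ on $U$, does not depend on the chart.
\end{lem}
\begin{proof}
The gluings preserve $V_+$, hence the condition involving $\det^c$. For the weight condition we fix $y \in U$, and consider derived fibers at the fixed points lying over $y$. Over $Y^\circ$ there are no such points.

First compare a chart with the centered chart of Lemma \ref{slice}. At a fixed point, the normal space of the smaller ambient stack in the larger has $r$ weights $1$, $r$ weights $-1$, and the rest $0$. After completing at the point, the larger is $\Gm$-equivariantly the product of the smaller with this normal space. So the derived fiber gets tensored with the exterior algebra of the conormal space. Its highest weight goes up by exactly $r$, and its lowest goes down by exactly $r$, as required.

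In a centered chart, every fixed point over $y$ has the origin in the closure of its orbit under the centralizer of the cocharacter, because the invariants vanish there. By semicontinuity it is enough to test weights at the origin. By Proposition \ref{stack}, two centered charts give two equivariant presentations of the same complete local ring of $M$ as a quotient of a power series ring. In the Mukai case both are minimal. In the Atiyah case they become minimal when we replace $\tM$ by the smooth invariant hypersurface $\operatorname{tr}(ba) = kt$, which does not affect weights. Minimal equivariant presentations are isomorphic, and an isomorphism between them induces one on derived fixed loci. So the fibers at the origin have the same weights.
\end{proof}

Fix $m$, and in a chart of rank $k$ put
\[ u = m-k+1, \qquad v = u+N = m+n+k. \]
By Lemma \ref{independence} there are global categories given in charts by
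\begin{gather*}
\W_m = \D[u,v-1], \qquad \W_{m+1} = \D[u+1,v], \qquad \B = \D[u,v], \\
\V_j = \D_j^{m-j+1}[u+1-j,v-j].
\end{gather*}
Let $r$ and $r'$ denote restriction to $X$ and $X'$. By Proposition \ref{window_thm} they are equivalences on $\W_m$. We define
\[ \CKL_{n+m} := r' \circ (r|_{\W_m})^{-1}, \qquad \CKL'_{-m} := \CKL_{n+m}^{-1}, \]
and justify the names in \S\ref{comparison}. The Koszul resolution of $\O_M$ has weights in $[1-k,k-1]$, so $\O(m), \dotsc, \O(m+n)$ lie in $\W_m$ in every chart. Transposition takes $\W_m$ to $\W_{-m-n}$, so $\CKL'_i$ is the functor $\CKL_i$ of the opposite flop.

\subsection*{Hecke correspondences}
The \emph{derived Hecke correspondence} is $p^{-1}(X)$. Its image under $q$ is an open substack $\ZZ_j^\circ \subset \ZZ_j$, equal to $\NN_j \times X_j$ in a chart. The classical truncation of $\ZZ_j^\circ$ is therefore a $GL_j$-gerbe over a smooth space $X_j$, proper over $Y$. Sheaves on this gerbe on which $GL_j$ acts by $\det^{m-j+1}$ are twisted sheaves on $X_j$, and we call the Brauer class $\alpha_j$.

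Let $\cC_j \subset D^b(\ZZ_j^\circ)$ consist of the objects whose cohomology sheaves are of this kind. Let $\Phi_j\colon D^b(X_j,\alpha_j) \to \cC_j$ be push-forward from the classical truncation. Its image generates $\cC_j$, since it contains all these cohomology sheaves. Koszul duality gives
\[ A_j := \RHom_{\NN_j}(\C,\C) = \Sym(\mathfrak g_j[-2])^{GL_j} = H^*(BG_j), \]
with zero differential. So in a chart $\cC_j = D^b(X_j) \otimes \Perf A_j$ and $\Phi_j = - \otimes A_j$.

Let $E_j$ be the base change of $p^{-1}(X)$ to the classical truncation of $\ZZ_j^\circ$. In a chart it is cut out in $\{t=0\} \cap \tM^+$ by $ba|_{V_0} = 0$, and these equations are transverse because $b$ is surjective. So $E_j$ is smooth, and is locally the Hecke correspondence of the introduction. Let $F_j$ be pull-push along $E_j$. By base change,
\begin{equation} \label{SPhi}
F_j = p_*q^* \circ \Phi_j\colon D^b(X_j,\alpha_j) \to D^b(X).
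\end{equation}

\begin{proof}[Proof of Theorems A and A$'$]
Let $\cC$ and $\cC'$ be the kernels of $r'$ and $r$ on $\B$. In Proposition \ref{four_sods}, the components with $j \ge 1$ lie in $\cC$ for the first two rows and in $\cC'$ for the last two. They generate these kernels, because $r$ and $r'$ are equivalences on the component with $j=0$. So in charts, and hence globally,
\begin{equation} \label{periodic}
\B = \langle \cC, \W_{m+1} \rangle = \langle \W_m, \cC \rangle = \langle \cC', \W_m \rangle = \langle \W_{m+1}, \cC' \rangle.
\end{equation}
It follows that for $\E, \F \in \B$,
\begin{equation} \label{homs}
\begin{aligned}
\RHom(\E,\F) &= \RHom(r\E,r\F) && \text{if } \E \in \W_m \text{ or } \F \in \W_{m+1}, \\
\RHom(\E,\F) &= \RHom(r'\E,r'\F) && \text{if } \E \in \W_{m+1} \text{ or } \F \in \W_m.
\end{aligned}
\end{equation}

We have $\det\uu^+ = (\det V_+)^l \otimes (\det V_0)^{-j}$ and $u+l = m-j+1$. So in a chart, the $j$th component in the first row is $p_*q^*\V_j$. By Proposition \ref{window_thm}, restriction identifies $\V_j$ with $\cC_j$. Thus globally
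\begin{equation} \label{main_sod}
\cC = \langle \dotsc, \cC_2, \cC_1 \rangle, \qquad \B = \langle \dotsc, \cC_2, \cC_1, \W_{m+1} \rangle.
\end{equation}
Define $S = r|_\cC$. On $\cC_j$ it is pull-push along $p^{-1}(X)$, and $S\Phi_j = F_j$ by \eqref{SPhi}.

The rest follows the pattern of \cite{dhl_shipman}. By \eqref{homs}, the left and right adjoints of $r|_\B$ are the lifts to $\W_m$ and $\W_{m+1}$. By \eqref{periodic} the inclusions of $\cC$ and $\cC'$ have both adjoints; call the right adjoints $\gamma$ and $\gamma'$. So $S$ has both adjoints, and $S^Rr\E = \gamma\E$ for $\E \in \W_{m+1}$. The cone $\E'$ of $\gamma\E \to \E$ lies in $\W_m$ and satisfies $r'\E' = r'\E$. The twist takes $r\E$ to $r\E'$, so it is $\CKL'_{-m} \circ \CKL_{n+m+1}$.

For $\F \in \cC$, the lift of $r\F$ to $\W_{m+1}$ is the cone of $\gamma'\F \to \F$. So the cotwist is $\gamma\gamma'[1]$. Now $\gamma'\colon \cC \to \cC'$ is an equivalence because both sides are identified with $\B/\W_{m+1}$, and $\gamma\colon \cC' \to \cC$ is an equivalence because both are identified with $\B/\W_m$. Hence $S$ is spherical.
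\end{proof}

\section{The twist via Hecke correspondences} \label{hecke}

As above, let $\E \in \W_{m+1}$ and $\E' \in \W_m$ satisfy $r'\E = r'\E'$, so that $Tr\E = r\E'$. Decompose $\E'$ according to \eqref{main_sod}. Its component in $\W_{m+1}$ is $\E$, and we denote its component in $\cC_j$ by $\Pi_j(r\E)$. This defines functors $\Pi_j\colon D^b(X) \to \cC_j$, and restricting to $X$ we find that
\begin{equation} \label{first_filtration}
T \text{ has a filtration with quotients } \id_X,\ S\Pi_1,\ S\Pi_2,\ \dotsc
\end{equation}
To prove Theorem B we will resolve the identity functor of $\cC_j$ by free modules, and then compute the complex underlying $\Pi_j$.

Fix $j \ge 1$, and write $\Phi = \Phi_j$, $A = A_j$, and $e = \dim G_j$. Let $\Phi^R$ be the right adjoint of $\Phi$ on ind-completions. In a chart it forgets the action of $A$.

\begin{lem} \label{koszul}
\leavevmode
\begin{enumerate}
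\item The identity of $\Ind\cC_j$ has a finite filtration with quotients $\Phi(\Lambda^d \otimes \Phi^R(-))[-d]$ for $0 \le d \le e$, where $\Lambda^d$ is a vector bundle on $X_j$ of rank $\dim H^d(G_j)$.
\item In a chart, if a functor $s\colon \cC_j \to D^b(X)$ has a left adjoint, then $s\Phi$ has left adjoint $\Phi^Rs^L[-e]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For a $Y$-linear endofunctor $K$ of $\Ind\cC_j$, let $|K|$ be the kernel of $\Phi^RK\Phi$ on $X_j \times_Y X_j$. By adjunction, a map of kernels $\mathcal Q \to |K|$ gives a map $\Phi\mathcal Q\Phi^R \to K$. Put $K_0 = \id$, and provided that $|K_d|$ lies in degrees $\ge d$, put
\[ K_{d+1} = \cone\big( \Phi \circ \mathcal H^d(|K_d|)[-d] \circ \Phi^R \to K_d \big). \]
This construction is global, but we can compute it in a chart. There $K_0$ is the diagonal $A$-bimodule, which has the Koszul resolution
\[ A \otimes H^*(G_j) \otimes A, \qquad \partial\xi_i = c_i \otimes 1 - 1 \otimes c_i, \]
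where the $\xi_i$ are exterior generators of degree $2i-1$. By induction, $K_d$ is the quotient $A \otimes H^{\ge d}(G_j) \otimes A$. Indeed, this quotient lies in degrees $\ge d$, and its cohomology in degree $d$ is $H^d(G_j)$. So $\mathcal H^d(|K_d|)$ is a vector bundle of the stated rank on the diagonal, and $K_{e+1} = 0$.

(2) The last quotient in (1) gives a map $\M \to \Phi\Phi^R\M[-e]$ for $\M \in \cC_j$, and hence a map
\[ \RHom(\Phi^R\M[-e],\F) \to \RHom(\M,\Phi\F). \]
It is an isomorphism for trivial modules $\M = \G \otimes \C$, because $\RHom_A(\C,A) = \C[e]$ is generated by the projection of the Koszul complex to its last term. So it suffices to show that each $\M = s^L\mathcal N$ lies in the thick subcategory generated by trivial modules. Since $X$ is smooth, $\RHom(\M,\Phi\F) = \RHom(\mathcal N,s\Phi\F)$ is bounded for all $\F$. Hence $\RHom(\M,\M)$ is bounded, and the $c_i$ act nilpotently on $\M$. So $\M$ lies in the thick subcategory generated by $\M \otimes_A \C$, which in turn lies in that generated by trivial modules.
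\end{proof}

\begin{prop} \label{components}
In a sufficiently small chart, $\Phi^R\Pi_j \cong R_j[j^2]$.
\end{prop}
\begin{proof}
Write $h^+ = h_j^{+,u}$ and $h^- = h_j^{-,v}$, and drop the index $j$ from $\beta$, $\tau$, and $\delta$. Because $v-u = N$, the four rows of Proposition \ref{four_sods} give two chains of adjoints
\[ \beta \dashv h^+ \dashv \tau[-\delta], \qquad \tau \dashv h^- \dashv \beta[-\delta]. \]
Let $\V = \D_j^0[u+1,v]$. The restrictions $r\colon \V \to \cC_j^0$ and $r'\colon \V \to \cC_j'^{\,0}$ are equivalences. Define $s$ and $s'$ by $sr = rh^+$ and $s'r' = r'h^-$. Let $\Phi$ and $\Phi'$ be the free module functors into $\cC_j^0$ and $\cC_j'^{\,0}$, and put $f = s\Phi$ and $f' = s'\Phi'$. These are Hecke functors, with kernels proper over both factors.

Write the components of $\E'$ as $h_{j'}^{+,u}\E_{j'}$. The identification of $\V$ with $\V_j$ is a twist by a shifted line bundle, which affects both sides of the proposition equally. So we must show that
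\[ \Phi^R r\E_j \cong f^R r\E\,[j^2], \]
naturally in $\E$. We will compare both sides with $\tau\E$, which lies in $\V$.

First, the two adjunctions involving $\tau$, together with \eqref{homs}, give
\begin{equation} \label{tau}
r\tau\E = s^R r\E\,[\delta], \qquad r'\tau\E = s'^L r'\E.
\end{equation}

Next let $\F \in \V$. For $j' \ne j$ we have $\RHom(h^-\F, h_{j'}^{+,u}\E_{j'}) = 0$. For $j'<j$ this holds because $\beta_j$ annihilates the target, by the first row of Proposition \ref{four_sods}. For $j'>j$ it holds because $\beta_{j'}$ annihilates the source, by the fourth row. Using \eqref{homs} again, we get
\begin{align*}
\RHom(s'r'\F, r'\E) &= \RHom(h^-\F,\E') \\
&= \RHom(h^-\F,h^+\E_j) = \RHom(\F,\E_j[-\delta]).
\end{align*}
In other words,
\begin{equation} \label{Ej}
r'\E_j = s'^R r'\E\,[\delta].
\end{equation}

In a small chart the canonical bundles of $X'$ and $X'_j$ are trivial, so $f'^L = f'^R[\dim X' - \dim X'_j]$. In the Mukai case this difference of dimensions is
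\[ 2k(N-k) - 2l(N-l) = 2\delta - 2j^2, \]
and $e = j^2$. In the Atiyah case the difference is one more and $e$ is one less. So in both cases Lemma \ref{koszul}(2), applied to the opposite flop, gives
\begin{equation} \label{serre}
\Phi'^R s'^L = f'^R[2\delta - j^2].
\end{equation}
Combining \eqref{tau}, \eqref{Ej}, and \eqref{serre}, we find
\[ \Phi'^R r'\E_j = f'^R r'\E\,[\delta] = \Phi'^R r'\tau\E\,[j^2-\delta]. \]

Finally we cross back from $X'_j$ to $X_j$. Push-forward from the classical truncation of $\ZZ_j$ preserves weights and commutes with restriction. So the equivalence $r \circ r'^{-1}\colon \cC_j'^{\,0} \to \cC_j^0$ satisfies $r r'^{-1}\Phi' = \Phi\psi$, where $\psi\colon D^b(X'_j) \to D^b(X_j)$ is a window equivalence. Hence $\Phi^Rr = \psi\Phi'^Rr'$ on $\V$. Applying $\psi$ to the last display and using \eqref{tau} once more,
\[ \Phi^R r\E_j = \Phi^R r\tau\E\,[j^2-\delta] = f^R r\E\,[j^2]. \qedhere \]
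\end{proof}

\begin{proof}[Proof of Theorem B]
The kernel of $R_j$ is a shifted, twisted line bundle on $E_j \subset X \times X_j$. By Proposition \ref{components}, the kernel of the global functor $\Phi^R\Pi_j$ is isomorphic to that of $R_j[j^2]$ locally on $Y$. So the two differ by a line bundle on $E_j$ that is trivial locally on $Y$. The map $E_j \to X_j$ is proper and surjective, its fibers are Grassmannians, and $X_j$ is smooth. So this line bundle is pulled back from a line bundle $\mathcal L_j$ on $X_j$, and
\[ \Phi^R\Pi_j = \mathcal L_j \otimes R_j(-)[j^2]. \]
Insert the filtration of Lemma \ref{koszul}(1) between $S$ and $\Pi_j$ in \eqref{first_filtration}, and put $\Lambda_j^d = \Lambda^d \otimes \mathcal L_j$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For $j=0$ there is nothing to prove, since $T$ is the identity over $Y^\circ$. Otherwise, as $T$ is $Y$-linear, we may work in a chart centered at $y = \pi(\Gamma)$, so $j=k$ and $\delta = kN$. Keep the notation of Proposition \ref{components}. Now $\E_k$ is the leftmost component of $\E'$, so $\E_k = \beta\E' = s^Lr\E'$ by \eqref{homs}. By the analogue of \eqref{serre} on $X$ we get $\Phi^R\E_k = f^RTr\E\,[2\delta-k^2]$. Comparing with Proposition \ref{components} gives
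\[ f^RT = f^R[-2k(N-k)], \qquad \text{so} \qquad Tf = f[-2k(N-k)]. \]
Apply this to $\O_y$, for which $f(\O_y) = \O_\Gamma(m-k+1)$.

Now suppose that $T$ is the twist of a functor $F\colon D^b(Z) \to D^b(X)$ of one of the two kinds in the statement. Then $T$ is the identity on $\ker F^R$. Moreover $TF \cong F\Sigma$, where $\Sigma = C[1]$ for a spherical functor with cotwist $C$, and $\Sigma = H^{d+1}[2]$ for a $\P^d$-functor \cite{nick}. So $\Sigma$ is a line bundle shifted by some integer $\sigma$, and $F^RT \cong \Sigma F^R$. If $T\G \cong \G[\sigma']$ with $\G \ne 0$ and $\sigma' \ne 0$, then $F^R\G \ne 0$, and comparing cohomological degrees gives $\sigma' = \sigma$. But fibers with $j=1$ and $j=2$ give $\sigma' = -2n$ and $\sigma' = -4(n+1)$, a contradiction.
\end{proof}

\section{Comparison with known equivalences} \label{comparison}

It remains to check that the functors $\CKL_i$ of \S\ref{spherical} are the ones described in the introduction.

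\begin{prop}
In a chart, $\CKL_i$ is the base change of the equivalence of \cite{ckl} in the Mukai case, and of \cite[Thm.~4.1]{cautis} in the Atiyah case, up to powers of $\O(1)$ on the two sides. For the Mukai and standard flops of \cite{adm} with $n \ge 2$, it is globally isomorphic to $\KN_i$ and to the Bondal--Orlov equivalence $BO_i$ respectively.
\end{prop}
\begin{proof}
Flat base change in $Z$ and \'etale base change in $Y$ preserve windows. So for the first statement we may take the local model with $Z$ a point in the Mukai case and $Z = \mathbb A^1$ in the Atiyah case. The functors $\CKL_i$ are conjugate to one another by powers of $\O(1)$, so it is enough to identify one of them, or its transpose.

In the Mukai case, Kn\"orrer periodicity identifies $D^b(\XX)$ with the category of graded matrix factorizations of $\operatorname{tr}(\phi ba)$ on $[\tM \times \mathfrak{gl}(V)/G]$. The main theorem of \cite{tseu} says that the equivalence of \cite{ckl} is the window equivalence defined by the factorizations whose terms are sums of $V_\chi \otimes \O$ with $\chi \in I^k$, for some interval $I$ of $N$ integers. The factorization corresponding to $\E$ restricts to $i_*\E$ on $\{\phi=0\}$. So this window is contained in $\D(I)$, and the two window equivalences agree.

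In the Atiyah case, Cautis's equivalence restricts to that of \cite{ckl} at $t=0$, and is a line bundle on the graph of the flop elsewhere. The same holds for ours, because push-forward from $t=0$ preserves windows. So after twisting by powers of $\O(1)$ the two differ by an autoequivalence that fixes all skyscraper sheaves. This is a line bundle, and hence a power of $\O(1)$.

For the last statement, $\CKL_i = BO_i$ in the local model by \cite[Prop.~3.1]{adm}, and restricting to $t=0$ as in \cite[\S4]{adm} gives $\CKL_i = \KN_i$. So globally the two functors differ by a line bundle on $X$. It is trivial over $Y^\circ$, whose complement in $X$ has codimension at least $n \ge 2$, so it is trivial.
\end{proof}

\begin{rmk}
For a standard flop we have $\cC = D^b(X_1,\alpha_1)$ and $S = F_1$, so Theorem A$'$ specializes to \cite[Thm.~A$'$]{adm}. For an ordinary Mukai flop, Lemma \ref{koszul} writes $T$ as a double cone on
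\[ F_1\big(\Lambda^1 \otimes R_1(-)\big)[-2] \to F_1R_1 \to \id_X, \]
where the first map is locally $c_1 \otimes 1 - 1 \otimes c_1$. This is the shape of a $\P$-twist, and $T$ is the $\P$-twist of \cite{adm,al_p} whenever their theorems apply. Here the base need not be projective, and the $\P^n$-bundle need not come from a vector bundle.
\end{rmk}

\begin{rmk}
We have assumed $n \ge 2$ throughout. For $n=1$ the Mukai contraction is divisorial, and the Grassmannians $\Gr(\C^{2j},j)$ with $j \ge 2$ have non-linear automorphisms, so our proof of Proposition \ref{stack} does not apply. The arguments of \S\S\ref{windows}--\ref{hecke} still describe the window shifts of the local models in that case.
\end{rmk}

\end{document}
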